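# Singular points of tropical hypersurfaces: their location in every dimension and their maximal number on a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markwig, Markwig and Shustin listed the possible positions of singular points on generic singular tropical surfaces of maximal-dimensional geometric type. They later asked for a sharp bound on the number of these points. We determine the singular points in every dimension, without the assumption on the type, by one recursion and one barycenter formula. We then answer their question by an exact formula, valid whenever the maximum exceeds three. For surfaces of degree $d$ the maximum is $\frac{7}{8\pi^2}d^3+O(d^2\log d)$. The previous lower bound was linear in $d$.

## 1. Introduction

### 1.1. Setting

Let $A\subset\mathbb Z^n$ be finite, with $n$-dimensional convex hull $\Delta$. For $u\in\mathbb R^A$ put $\ell_m(x)=u_m+m\cdot x$. The polynomial $\max_m\ell_m$ defines a tropical hypersurface.

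A point $p$ is *singular*, written $p\in\operatorname{Sing}(u)$, if some polynomial $\sum a_m\xi^m$ with $-\operatorname{val}a_m=u_m$ has a singular zero $q$ in the torus with $-\operatorname{val}q=p$. We work over generalized Puiseux series with complex coefficients and real exponents. For rational $u$ and $p$, ordinary Puiseux series give the same notion.

The *marked cells* of $u$ are the sets of maximizers of $m\mapsto\ell_m(x)$, for $x\in\mathbb R^n$. A *wall* is a relatively open cone of codimension one in the secondary fan. By [GKZ, Ch. 7, §2], $u$ lies in a wall if and only if some circuit $Z$ is a marked cell and every affine relation supported on a marked cell is a multiple of the relation $c_Z$ of $Z$. The wall is then open in $c_Z^\perp$. We write $P_Z$ for the relatively open cell of the hypersurface dual to $Z$.

Call $u$ *full* if $A=\Delta\cap\mathbb Z^n$ and every point of $A$ lies in a marked cell. Then $u$ extends to a concave function on $\Delta$, so each marked cell contains all lattice points of its convex hull. The singular hypersurfaces of *maximal-dimensional geometric type* are those given by a full $u$ in a wall [MMS1, §2.3]. Define

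$$M(\Delta)=\max\{\text{number of isolated points of }\operatorname{Sing}(u):\ u\text{ full and in a wall}\}.$$

By Lemma 2 below, restricting to generic $u$ does not change this maximum.

We write $\operatorname{vol}$ for Euclidean volume, and $\operatorname{Vol}$ for the lattice-normalized volume of a set in its affine span.

### 1.2. Previous results

The main theorem of Markwig, Markwig and Shustin [MMS1, Theorem 2] treats $n=3$ with $u$ full and generic. It says that $\operatorname{Sing}(u)$ is finite and lists, case by case, the possible positions: vertices, generalized midpoints and weighted barycenters. The proof uses classifications of three-dimensional lattice polytopes.

In [MMS2] the same authors study these positions further and pose the problem of finding a sharp upper bound for their number. They exhibit surfaces of degree $d$ with $d-1$ singular points. They also prove a lower bound that is asymptotically twice the lattice diameter of $\Delta$, which is again linear in $d$.

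In arbitrary dimension there are criteria for a given point to be singular ([DFS], [DT, Theorem 2.9], [Si, Lemma 2.2]), and [DT] derives an algorithm from them. Multiplicities of discriminants along a wall satisfy a volume formula ([GKZ, Ch. 10], [HK]).

### 1.3. New results

Call $u\in c_Z^\perp$ *generic* if the following holds for every $x$: an affine relation that sums to zero on each level set of $m\mapsto\ell_m(x)$ is a multiple of $c_Z$. Any such relation is orthogonal to $u$, and $A$ has finitely many partitions. So the non-generic vectors lie in finitely many proper subspaces of $c_Z^\perp$.

For generic $u$ in a wall we define *stages* recursively. A stage consists of a sequence of *blocks* $(B_0,\dots,B_i)$, which are subsets of $A$, and a polyhedron $P$. The initial stage has $B_0=Z$ and $P=P_Z$.

Given a stage, let $L=\operatorname{aff}(B_0\cup\dots\cup B_i)$, $k=n-\dim L$ and $E=\operatorname{aff}P$. The stage is *terminal* if $k=0$. Otherwise, regard $\mathbb R^n/L$ as a vector space with origin $L$ and with the quotient lattice. For $m\in A\setminus L$ let $v_m\ne0$ be the image of $m$. Choose $b\in B_i$ and put, for $x\in E$,

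$$\delta_m=\ell_b-\ell_m,\qquad \rho=\min_{m\in A\setminus L}\delta_m,\qquad J(x)=\{m:\delta_m(x)=\rho(x)\}.$$

A *plateau* is a nonempty set $P_J=\{x\in P:J(x)=J\}$ for which $(v_m)_{m\in J}$ is minimally linearly dependent. Each plateau defines a new stage $(B_0,\dots,B_i,J)$ with polyhedron $P_J$. Geometrically, the graph of $\rho$ is a roof over $P$, and the plateaus lie under its maximal horizontal faces.

We will see that the relation of a plateau can be normalized so that

$$\sum_{m\in J}\lambda_mv_m=0,\qquad\sum_{m\in J}\lambda_m=1 .$$

Put $\operatorname{wt}(J)=\operatorname{Vol}\operatorname{conv}(v_m:m\in J)$.

**Theorem A.** *Let $n$ and $A$ be arbitrary, and let $u$ be generic in a wall with circuit $Z$.*

1. *The polyhedron of a terminal stage $(Z,B_1,\dots,B_r)$ is a single point $p$. This gives a bijection between terminal stages and $\operatorname{Sing}(u)$.*

2. *For $\mathbf j=(j_1,\dots,j_r)\in B_1\times\dots\times B_r$ there is a unique point $x_{\mathbf j}$ at which all $\ell_m$ with $m\in Z\cup\bigcup_i(B_i\setminus j_i)$ agree. The point $p$ is a weighted barycenter of these virtual vertices:*
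$$p=\sum_{\mathbf j}\lambda_{j_1}\cdots\lambda_{j_r}\,x_{\mathbf j}.\tag{1}$$

3. *Put $\operatorname{wt}(p)=\prod_{i\ge1}\operatorname{wt}(B_i)$, and let $\operatorname{star}Z$ be the union of the polytopes of the subdivision that contain $Z$. Then*
$$|\operatorname{Sing}(u)|\le\sum_p\operatorname{wt}(p)\le\frac{\operatorname{Vol}(\operatorname{star}Z)}{\operatorname{Vol}(\operatorname{conv}Z)}\le\frac{\operatorname{Vol}\Delta}{2}.$$

4. *Suppose that $P_Z$ is bounded, of dimension $k$, with $f$ facets. Then the middle inequality in part 3 is an equality, and $|\operatorname{Sing}(u)|\ge f-2k+1$.*

*For non-generic $u$ in a wall there are still at most $\frac12\operatorname{Vol}\Delta$ isolated singular points. Each is given by (1), using the blocks of a terminal stage of nearby generic vectors.*

For $n=3$, formula (1) contains all positions listed in [MMS1], as well as one that is missing there (§3.6).

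Now let $A=\Delta\cap\mathbb Z^n$. A *short segment* is a set $Z=\{z-w,z,z+w\}\subset A$ with $w$ primitive. Let $\pi(m)$ be the class of $m-z$ modulo $\mathbb Rw$. Let $V_Z$ be the set of primitive vectors in $\pi(A)$, and let $D_Z=\operatorname{conv}(\pi(A)\setminus0)$. Call $v\in V_Z$ *visible* if $tv\notin D_Z$ for all $0\le t<1$. For $n=3$ define $\kappa_Z$ as follows.

- If $0\notin D_Z$, then $\kappa_Z$ is the number of visible vectors.
- If some triangle with vertices in $V_Z$ contains $0$ in its interior and contains no fourth point of $V_Z$, then $\kappa_Z=2$.
- Otherwise $\kappa_Z=3$.

**Theorem B.** *Let $n=3$ and let $Z$ be a short segment. Among full $u$ in walls with circuit $Z$, the maximal number of isolated singular points is exactly $|V_Z|-\kappa_Z$, and it is attained by a generic $u$. Any other circuit gives at most three. Hence*
$$M(\Delta)=\max_Z\,(|V_Z|-\kappa_Z)$$
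*whenever either side exceeds three.*

For example, for quartic surfaces take $z=(1,1,1)$ and $w=(0,0,1)$. Then $|V_Z|=12$ and $\kappa_Z=2$, so a generic singular tropical quartic can have ten singular points.

Put $\beta(\Delta)=\max\{\operatorname{vol}(\Delta\setminus(\Delta+w)):w\in\mathbb R^n,\ 2w\in\Delta-\Delta\}$.

**Theorem C.** *Fix a lattice polytope $\Delta$ of dimension $n\ge3$, and let $d\to\infty$. If $n=3$, then*
$$M(d\Delta)=\frac6{\pi^2}\,\beta(\Delta)\,d^3+O(d^2\log d).$$
*For surfaces of degree $d$ this is $\frac7{8\pi^2}d^3+O(d^2\log d)$. For every $n\ge3$,*
$$\frac{\beta(\Delta)}{\zeta(n-1)}\,d^n-O(d^{n-1}\log d)\ \le\ M(d\Delta)\ \le\ \tfrac12\operatorname{Vol}(\Delta)\,d^n .$$

For $n\ge4$ this gives the order of growth. We do not determine the constant.

**Sources of ideas.** Part 1 of Theorem A reorganizes the known criterion, and its block sequences are close to Esterov's iterated circuits [Es]. Virtual vertices come from [MMS1]. Part 3 is a combinatorial counterpart of the volume formula in [GKZ, HK]. Related polyhedral procedures locate critical points of toric potentials in [GW, JR, HoK]. The main new statements are formula (1), the lower bound in part 4, and Theorems B and C.

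## 2. Two general lemmas

The first lemma is the known criterion. We include its short proof.

**Lemma 1.** *A point $p$ is singular if and only if every $m\in A$ lies in the affine span of $\{m'\ne m:\ell_{m'}(p)\ge\ell_m(p)\}$.*

*Proof.* The polynomial $\sum a_m\xi^m$ has a singular zero at $q$ exactly when $(a_mq^m)_m$ is an affine relation on $A$. So $p$ is singular exactly when there is an affine relation $(b_m)$ over the valued field with $-\operatorname{val}b_m=\ell_m(p)$.

If the condition fails at $m$, take a rational affine function $\phi$ that vanishes on the given set but not at $m$. Then $\sum\phi(m')b_{m'}$ has a unique term of least valuation, so it cannot vanish.

If the condition holds, choose for each $m$ a rational affine relation $c^{(m)}$ that involves $m$ and is supported on $\{m':\ell_{m'}(p)\ge\ell_m(p)\}$. For general complex $\gamma_m$, the relation $\sum_m\gamma_mt^{-\ell_m(p)}c^{(m)}$ has the required valuations. ∎

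In particular, $\operatorname{Sing}(u)$ is empty if all marked cells are affinely independent.

**Lemma 2.** *Let $u$ lie in a wall and let $p$ be an isolated point of $\operatorname{Sing}(u)$. Then every $u'$ in the wall close to $u$ has a singular point within distance $O(|u'-u|)$ of $p$.*

*Proof.* We use three standard facts [MS, §§3.2–3.3]. Tropicalization preserves dimension. It commutes with monomial maps. The star of $\operatorname{Trop}X$ at a point $\omega$ is the tropicalization of the initial degeneration $X_\omega$, and $\dim X_\omega=\dim X$ for irreducible $X$.

Work in $\mathbb R^A/\mathbb R(1,\dots,1)$. Let $X\subset(\mathbb C^*)^A/\mathbb C^*$ be the variety of affine relations, of dimension $|A|-n-2$. Put $\iota(x)=(m\cdot x)_m$. Then $x\in\operatorname{Sing}(u)$ means $u+\iota(x)\in\operatorname{Trop}X$.

Fix $b\in Z$ and let $W=\iota(\mathbb R^n)\oplus\mathbb Re_b$. Its codimension is $\dim X$. For $u'$ in the wall near $u$ and small $\varepsilon\ne0$, the vector $u'+\varepsilon e_b$ lies in an open chamber of the secondary fan. Hence
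$$\operatorname{Sing}(u'+\varepsilon e_b)=\emptyset.\tag{2}$$

Let $\Sigma$ be the star of $\operatorname{Trop}X$ at $\omega=u+\iota(p)$. Since $p$ is isolated, (2) gives $\Sigma\cap W=\{0\}$.

Consider the quotient by the subtorus corresponding to $W$. Its fibres on $X_\omega$ tropicalize into $\Sigma\cap W$, so they are finite. By dimension, $X_\omega$ dominates the quotient torus. Thus $\Sigma$ surjects onto the quotient by $W$.

As $\Sigma$ is a finite union of polyhedral cones, it therefore contains a vector $u'-u+\iota(y)+\varepsilon e_b$ with $y$ and $\varepsilon$ of size $O(|u'-u|)$. Then $p+y\in\operatorname{Sing}(u'+\varepsilon e_b)$, and (2) forces $\varepsilon=0$. ∎

## 3. Proof of Theorem A

In §§3.1–3.4, $u$ is generic in a wall.

### 3.1. Stages

**Lemma 3.** *Every stage has the following properties.*

(a) *Differences of points in a common block span the direction of $L$. The space $E$ is the set where $\ell_m(x)$ is constant on each block. It is a translate of $L^\perp$ and has dimension $k$.*

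(b) *$P=\{x\in E:\delta_m(x)>0\text{ for all }m\in A\setminus L\}$.*

(c) *If the $\delta_m$, $m\in J$, agree at some $x\in E$, then $(v_m)_{m\in J}$ is affinely independent. If their common value is zero, it is linearly independent.*

*Proof.* We first show that (a) implies (c). Suppose $\sum_Jc_mv_m=0$. By (a), $\sum_Jc_m(m-b)$ is a combination of differences within blocks. So $c$ extends to an affine relation supported on $J$ and the blocks. Its sum is $-\sum_Jc_m$ on the last block and zero on each earlier block. If $\sum_Jc_m=0$, or if the common value is zero, this relation sums to zero on every level set at $x$. By genericity it vanishes on $J$.

Statements (a) and (b) hold at the initial stage, because $\ell_b-\ell_m$ is constant on $E$ for $m\in L$.

Assume them for a stage, and let $P_J$ be a plateau. By (c), the linear relation on $J$ has nonzero sum. This justifies the normalization of $\lambda$. It also shows that the differences of the $v_m$, $m\in J$, span the same space as the $v_m$ themselves.

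Let $L'=\operatorname{aff}(L\cup J)$, and let $E'\subset E$ be the set where the $\delta_m$, $m\in J$, agree. Then $E'$ is a translate of $L'^\perp$, and $\delta_m$ is constant on $E'$ for every $m\in L'\setminus L$. The conditions that define $P_J$ and involve only these constants hold, since $P_J\ne\emptyset$. So $P_J$ is cut out of $E'$ by the inequalities $\delta_m>\delta_j$ with $m\notin L'$ and $j\in J$. This proves (a) and (b) for the next stage. ∎

### 3.2. Parts 1 and 2

Let $p$ be singular. By Lemma 1, each point of the marked cell at $p$ lies in the affine span of the others. So this cell is $Z$, and $p\in P_Z$.

Suppose $p$ lies in the polyhedron of a non-terminal stage. By Lemma 1, each $v_m$ with $m\in J(p)$ lies in the linear span of the others. By Lemma 3(c), these vectors have only one linear relation up to scale. Thus they are minimally dependent, and $p$ lies on a plateau. Iterating, we reach a terminal stage. It is unique because the plateaus of a stage are disjoint.

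Conversely, let $p$ be the point of a terminal stage, and write $L_i=\operatorname{aff}(B_0\cup\dots\cup B_i)$. The values $\ell_m(p)$ on $B_0,B_1,\dots$ decrease. A point of $B_i$ lies in the affine span of the other points of $B_0\cup\dots\cup B_i$. If $m$ is in no block, take the first $i$ with $m\in L_i$; then $\ell_m(p)$ is below the value on $B_i$. By Lemma 1, $p$ is singular. This proves part 1.

For part 2, work on the initial space $E$ with the initial functions $\delta_m$. For each $i$, the points of $\bigcup_{1\le h\le i}(B_h\setminus j_h)$ give a basis of $L_i/L_0$. So $x_{\mathbf j}$ exists and is unique.

Put $g_i=\sum_{m\in B_i}\lambda_m\delta_m$. Its linear part lies in $L_{i-1}/L_0$. Hence $g_i(x_{\mathbf j})$ depends only on $j_1,\dots,j_{i-1}$.

For $m\in B_i$, the number $\lambda_m\delta_m(x_{\mathbf j})$ equals $g_i(x_{\mathbf j})$ if $j_i=m$, and is zero otherwise. Let $\bar p$ be the right side of (1). The weights in (1) sum to one, so
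$$\delta_m(\bar p)=\sum_{j_1,\dots,j_{i-1}}\lambda_{j_1}\cdots\lambda_{j_{i-1}}\,g_i(x_{\mathbf j}).$$
This does not depend on $m\in B_i$. By Lemma 3(a), $\bar p=p$.

### 3.3. The roof triangulation

Fix a non-terminal stage. The linear part of $\delta_m$ is $-v_m$, and the $v_m$ span, so $\overline P$ has a vertex. By Lemma 3(c), $\overline P$ is simple, and each $\delta_m$ that vanishes somewhere on $\overline P$ defines a facet. Put
$$Q=\bigcup_{x_0\text{ vertex of }\overline P}\operatorname{conv}\big(0,\ v_m:\delta_m(x_0)=0\big).$$
These simplices span the maximal cones of the normal fan of $\overline P$, so they do not overlap. At a terminal stage put $\operatorname{Vol}Q=1$.

By Lemma 3(c), the sets $\operatorname{conv}(v_m:m\in J(x))$, $x\in E$, form a regular triangulation $\mathcal T$ of $D=\operatorname{conv}(v_m:m\in A\setminus L)$. We identify its cells with their index sets. A *roof simplex* is a $k$-dimensional cell $J(x)$ with $x\in P$.

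Let $\lambda$ be the barycentric coordinates of $0$ with respect to a roof simplex $J(x)$. The support of $\lambda$ is the unique minimally dependent subset of $J(x)$. It defines a plateau, because it is a cell of $\mathcal T$ and $\sum\lambda_m\delta_m$ is the positive constant $\rho(x)$. By Lemma 3(b) and (c) for the next stage, the vertices of $\overline{P_J}$ correspond exactly to the roof simplices containing $J$.

If $0\in D$, let $J_0$ be the cell of $\mathcal T$ with $0$ in its relative interior. The constant $\sum_{J_0}\lambda_m\delta_m$ is positive, as one sees by evaluating it on $P$. So $J_0$ defines a plateau, which we call *central*.

**Lemma 4.** *The roof simplices lie in $Q$. If $P$ is bounded, they cover $Q$.*

*Proof.* Let $J(x)$ be any $k$-dimensional cell. Take an interior point $y=\sum t_iv_i$, with $t_i>0$ and $\sum t_i=1$, and put $g=\sum t_i\delta_i$.

Suppose $y=\sum s_jv_j$, where $s_j\ge0$ and $j$ runs over the facets through a vertex $x_0$ of $\overline P$. Then $g-\sum s_j\delta_j$ is constant. Only $k$ of the functions $\delta_m$ vanish at $x_0$, so
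$$0<g(x_0)=g(x)-\sum s_j\delta_j(x)\le\Big(1-\sum s_j\Big)\rho(x).\tag{3}$$

The function $g$ is nonnegative on $\overline P$, so it attains its minimum at a vertex. There, linear programming duality gives such an expression for $y$. If $x\in P$, then (3) gives $\sum s_j<1$, so $y\in Q$.

Conversely, if $y\in Q$, there is such an expression with $\sum s_j\le1$. Then (3) gives $\rho(x)>0$, so $J(x)$ is a roof simplex. If $P$ is bounded, then $0\in\operatorname{int}D$ and $Q\subset D$. The second claim follows. ∎

**Lemma 5.** *Suppose $\delta_m$ defines a facet of $\overline P$, and $tv_m\in D$ for some $0\le t<1$. Then some roof simplex has vertex $v_m$ and contains $(1-\varepsilon)v_m$ for all small $\varepsilon>0$. With respect to it, the barycentric coordinates of $0$ satisfy $\lambda_i\ge0$ for $i\ne m$.*

*Proof.* At a relative interior point $x_0$ of the facet we have $J(x_0)=\{m\}$. So $v_m$ is a vertex of $\mathcal T$. The hypothesis gives $0\in\operatorname{aff}D$, so $\dim D=k$.

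Some $k$-cell $J(x)$ contains $(1-\varepsilon)v_m$ for all small $\varepsilon$, and it has $v_m$ as a vertex. The barycentric coordinates of this point are $(1-\varepsilon)e_m+\varepsilon\lambda$. Thus $\lambda_i\ge0$ for $i\ne m$, and these coordinates are not all zero since $v_m\neq0$. The function $\sum\lambda_i\delta_i$ is constant, so
$$\rho(x)=\sum_{i\ne m}\lambda_i\delta_i(x_0)>0.\qquad∎$$

### 3.4. Parts 3 and 4

Let $P_J$ be a plateau, and let $Q_J$ be the set $Q$ of the next stage. The volume of a roof simplex containing $J$ is $\operatorname{wt}(J)$ times the absolute determinant of its other vertices modulo the span of $J$. By Lemma 4,
$$\sum_J\operatorname{wt}(J)\operatorname{Vol}Q_J=\sum_{\text{roof simplices }\sigma}\operatorname{Vol}\sigma\le\operatorname{Vol}Q,$$
with equality if $P$ is bounded. Plateaus in a bounded $P$ are bounded. Induction on $k$ gives $\sum_p\operatorname{wt}(p)\le\operatorname{Vol}Q$ at the initial stage, with equality in the bounded case. It also shows that every bounded plateau contains a singular point.

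The maximal polytopes containing $Z$ are iterated pyramids over $\operatorname{conv}Z$. Hence $\operatorname{Vol}(\operatorname{star}Z)=\operatorname{Vol}(\operatorname{conv}Z)\operatorname{Vol}Q$. Since $\operatorname{conv}Z$ is not a unimodular simplex, its volume is at least two. This proves part 3 and the equality in part 4.

We prove the bound $f-2k+1$ for every bounded stage, by induction on $k$. For $k=0$ there is one point and no facet.

Let $k>0$. The central plateau has dimension $k'=k-|J_0|+1$. Say it has $f'$ facets. Apply Lemma 5 to each facet $m$ of $\overline P$.

- If $\lambda_m\ge0$, the support of $\lambda$ is $J_0$. So $m\in J_0$, or $m$ defines a facet of the central plateau.
- If $\lambda_m<0$, then $m$ is the only negative entry in the relation of a non-central plateau.

So there are at least $f-|J_0|-f'$ non-central plateaus, and each contains a singular point. The number of singular points in $P$ is therefore at least
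$$(f-|J_0|-f')+(f'-2k'+1)=f-2k+|J_0|-1\ge f-2k+1 .$$

### 3.5. Non-generic vectors

Approximate $u$ by generic vectors in its wall and apply Lemma 2. Distinct isolated singular points give distinct nearby singular points, which proves the bound. There are finitely many block sequences, and for each of them (1) is continuous in $u$. This proves the last assertion of Theorem A. ∎

### 3.6. Comparison with the three-dimensional classification

Let $n=3$. If $P_Z$ is a vertex, it is the singular point.

If $P_Z$ is an edge, then $B_1$ consists of two points at signed lattice heights $a\ne b$ over the plane of $Z$. Let $x_a,x_b$ be the zeros of the two corresponding functions $\delta_m$. Formula (1) reads
$$p=\frac{a\,x_a-b\,x_b}{a-b}.$$
The pairs $(1,-1)$, $(3,-1)$ and $(3,1)$ give the midpoint, the $3:1$ point, and the exceptional position of [MMS1, §4.3.2].

If $P_Z$ is a polygon, there is one block of size three or there are two blocks of size two. These give the virtual triangles and trapezoids.

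In [MMS1, §4.6] the singular point of a trapezoid is said to be the average of its four vertices. Unequal weights can occur, even for full $u$. Take $Z=\{0,\pm e_3\}$ with $u=0$ on $Z$, and four more points with
$$u_{(\pm1,0,0)}=-1,\qquad u_{(1,2,1)}=u_{(0,-1,0)}=-3 .$$

The convex hull is a bipyramid over the square $|m_1|+|m_3|\le1$, $m_2=0$. Its section at $m_2=1$ is $|m_1-\frac12|+|m_3-\frac12|\le\frac12$. So it has no further lattice points. The subdivision consists of four tetrahedra around $Z$.

The cell $P_Z$ is the trapezoid with vertices $(1,1,0)$, $(-1,2,0)$ and $(\pm1,-3,0)$. By Lemma 1 its only singular point is the origin, which has weights $\frac13,\frac13,\frac16,\frac16$. The vertex average $(0,-\frac34,0)$ is not singular. The same weights occur for all nearby $u$ in the wall.

## 4. Cells with many facets

In this section $n\ge3$, $A=\Delta\cap\mathbb Z^n$, and $Z$ is a short segment. Translate so that $z=0$. At the initial stage, $v_m=\pi(m)$ and $D=D_Z$.

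**Lemma 6.** *If $y\in\pi(A)$, $0\le t\le\frac12$, and $ty$ is a lattice point, then $ty\in\pi(A)$.*

*Proof.* Write $y=\pi(m)$. The segment $tm+(1-t)[-w,w]\subset\Delta$ lies on the lattice line over $ty$. Its lattice length is at least one, so it contains a lattice point. ∎

**Lemma 7.** *There is a full generic $u$ in a wall with circuit $Z$ such that, for each $v\in V_Z$, the cell $\overline{P_Z}$ has a facet $m$ with $v_m\in\mathbb R_{>0}v$. If $n=3$ and $\kappa_Z=2$, we can also arrange that the central cell of $\mathcal T$ is a triangle.*

*Proof.* If $n=3$ and $\kappa_Z=2$, let $T$ be a triangle as in the definition of $\kappa_Z$, and let $\psi_0(y)=\min\{s\ge0:y\in sT\}$. Otherwise let $\psi_0=0$. Put $\psi=\psi_0+\eta\|\cdot\|$, with a Euclidean norm on $\mathbb R^n/\mathbb Rw$ and a small $\eta>0$. For $0<\varepsilon\ll\eta$ define
$$u'_m=-\psi(\pi(m))-\varepsilon|m|^2\quad(m\ne0),\qquad u'_0=-\varepsilon|w|^2 .$$

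This vector is obtained from a strictly concave function by lowering its value at $0$. So every $m\ne0$ is a vertex of the subdivision. The marked cell at $x=0$ is $Z$.

Choose a generic $u\in c_Z^\perp$ very close to $u'$. After adding a small affine function, we may assume that $u=u'$ on $Z$. Both properties persist, so $u$ is full and $Z$ is a marked cell. By genericity, every relation on a marked cell is a multiple of $c_Z$. So $u$ lies in a wall.

We have $E=w^\perp$, and $\delta_m$ is as close as we wish to
$$\delta^0_m(x)=\psi(v_m)-\langle v_m,x\rangle .$$
For $v\in V_Z$ let $x_v$ be a subgradient of $\psi$ at $v$. Then $\delta_m^0(x_v)\ge0$, with equality exactly when $v_m\in\mathbb R_{>0}v$. At $(1+\theta)x_v$, for small $\theta>0$, these functions are negative and all the other $\delta_m^0$ are positive. The same holds for the $\delta_m$ once the perturbation is small enough. A point outside $\overline{P_Z}$ violates a facet inequality, so there is a facet in direction $v$.

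Finally, suppose $n=3$ and $\kappa_Z=2$. By Lemma 6, the only nonzero points of $\pi(A)$ in $T$ are its vertices. So $\psi_0(v_m)=1$ if $v_m$ is a vertex of $T$, and $\psi_0(v_m)>1$ otherwise. Over each vertex choose the smallest $\delta_m$. These three functions agree at a point near $0$, and there they are smaller than all the others. Hence $T$ is a cell of $\mathcal T$. ∎

## 5. Proof of Theorem B

Let $n=3$ and let $u$ be full. By Lemma 2 it suffices to prove the upper bounds for generic $u$. We use two known facts about lattice polytopes.

**(F1)** [MMS1, Lemma 20]. Let $Z$ be a short segment, and suppose the tetrahedron $\operatorname{conv}(Z\cup\{m,m'\})$ has exactly five lattice points. Then every nonzero lattice point of $\operatorname{conv}(0,\pi(m),\pi(m'))$ lies on the edge $[\pi(m),\pi(m')]$.

**(F2)** [MMS1, Lemma 18 and §4.4], using [Sc]. Let $Z$ be a two-dimensional circuit, and suppose the pyramid $\operatorname{conv}(Z\cup\{m\})$ has exactly five lattice points. Then its lattice height is $1$ or $3$.

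### 5.1. Circuits of dimension two or three

A three-dimensional circuit gives one singular point. For two-dimensional circuits the bound three was observed in [MMS2]. Here is a proof.

Let $x\in P_Z$ and $m\in J(x)$. A further lattice point of $\operatorname{conv}(Z\cup\{m\})$ would have the form $m'=tm+(1-t)z'$, with $z'\in\operatorname{conv}Z$ and $0<t<1$. Concavity would give $\delta_{m'}(x)\le t\delta_m(x)<\rho(x)$, which is impossible.

By (F2), the endpoints of the roof segments therefore lie in $\{\pm1,\pm3\}$. So there are at most three roof segments, and these correspond to the singular points.

### 5.2. Labels

A one-dimensional circuit of a full $u$ is a short segment $Z$. Consider the initial stage and write $V=V_Z$.

The set $Q$ is a union of triangles $\operatorname{conv}(0,v_m,v_{m'})$. We call the edges $[v_m,v_{m'}]$ *outer edges*; they are edges of $\mathcal T$. Fact (F1) gives:

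> $(*)$ Every nonzero lattice point $v\in Q$ lies on an outer edge. Consequently $tv\notin Q$ for $t>1$, and $v$ is primitive.

By Lemma 4, the vertices of roof triangles lie in $V$. The index set of every plateau is a face of a roof triangle. So a plateau with two indices has vectors $v,-v$ and is central.

Call a roof triangle *peripheral* if it does not contain $0$. By Theorem A, each peripheral triangle gives one singular point, and all other singular points lie on the central plateau.

Let $\lambda$ be the barycentric coordinates of $0$ with respect to a peripheral triangle. They are nonzero and not all positive. If $\lambda_m$ were the only positive one, then $(1+\varepsilon)v_m$ would lie in the triangle, contradicting $(*)$. So exactly one coordinate $\lambda_m$ is negative. We call $v_m$ the *label* of the triangle.

The point $(1-\varepsilon)v_m$ is interior to the triangle. It follows that:

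- distinct peripheral triangles have distinct labels;
- no label is visible;
- no label lies in a roof triangle that contains $0$.

### 5.3. The upper bound

**Case 1: $0\notin D$.** There is no central plateau, and there are at most $|V|-\kappa_Z$ labels.

**Case 2: the central cell is a triangle $T$.** There are at most $|V|-|V\cap T|+1$ singular points. This is at most $|V|-2$. If $\kappa_Z=3$, then $|V\cap T|\ge4$, and the bound is $|V|-3$.

**Case 3: the central cell is an edge $[-v,v]$.** Let $h$ be a primitive integral linear form with $h(v)=0$. Let $I$ be the interval spanned by $0$ and the heights $h(v')$ of the apexes $v'$ of the one or two roof triangles on this edge. Put $Y=(h(\pi(A))\cap I)\setminus\{0\}$.

The interval $I$ is the set $Q$ of the central stage. By Lemma 4 for that stage, the central plateau contains at most $|Y|-1$ singular points.

We claim that each element of $Y$ is the height of a vector in $V$ that is not a label. Consider a roof triangle $T=\operatorname{conv}(-v,v,v')$, say with $a=h(v')>0$. By $(*)$ it has no interior lattice point.

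Let $g_1,g_2$ be the lattice lengths of its two sides through $v'$. Both divide $a$, and Pick's formula gives $2a=g_1+g_2$. Thus $g_1=g_2=a$. So $a$ divides $v'-v$ and $v'+v$, hence also $2v$. Therefore $a\le2$.

The apex $v'$ is not a label, which settles the height $a$. It remains to consider height $1$ when $a=2$. The midpoints of the two sides through $v'$ are then lattice points of $Q$. By $(*)$ both sides are outer edges, so $Q\cap\{h\ge0\}=T$. Hence no label has positive height. Any vector of height $1$ in $\pi(A)$ is primitive. This proves the claim.

The vectors $\pm v$ are not labels either. So the number of singular points is at most
$$(|V|-2-|Y|)+(|Y|-1)=|V|-3\le|V|-\kappa_Z .$$

### 5.4. Sharpness

Take $u$ from Lemma 7. By $(*)$, each $v\in V$ is itself the vector of a facet. By Lemma 5, each non-visible $v\in V$ is a label or a vertex of a roof triangle containing $0$.

- If $0\notin D$, this gives $|V|-\kappa_Z$ labels.
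- If the central cell is a triangle, it gives $|V|-3$ labels, and there is one central singular point.
- If the central cell is an edge of only one roof triangle, it gives $|V|-3$ labels.
- If the central cell is an edge of two roof triangles, it gives $|V|-4$ labels. The central plateau is then bounded, so it contains a singular point.

When $\kappa_Z=2$, Lemma 7 puts us in the second case. So there are always at least $|V|-\kappa_Z$ singular points. ∎

## 6. Proof of Theorem C

All implied constants depend only on $\Delta$.

**Lemma 8.** *Let $n\ge3$, let $Z=\{z-w,z,z+w\}$ be a short segment in $d\Delta$, and put $R=d\Delta\setminus(d\Delta+w)$. Uniformly in $Z$,*
$$|V_Z|=\frac{\operatorname{vol}R}{\zeta(n-1)}+O(d^{n-1}\log d).$$

*Proof.* Let $A=d\Delta\cap\mathbb Z^n$. Each line in direction $w$ that meets $A$ contains exactly one point of $R\cap\mathbb Z^n$. So $\pi$ maps $R\cap\mathbb Z^n$ bijectively onto $\pi(A)$.

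Let $N_j$ be the number of nonzero elements of $\pi(A)$ divisible by $j$. Möbius inversion gives $|V_Z|=\sum_j\mu(j)N_j$.

The vector $\pi(m)$ is divisible by $j$ exactly when $m\in z+\mathbb Zw+j\mathbb Z^n$. This set is a union of $j$ cosets of $j\mathbb Z^n$. For $j\le2d$, each coset meets a convex set $K\subset d\Delta$ in $j^{-n}\operatorname{vol}K+O((d/j)^{n-1})$ points. Since $R$ is the difference of two nested convex sets,
$$N_j=\frac{\operatorname{vol}R}{j^{n-1}}+O\Big(\frac{d^{n-1}}{j^{n-2}}\Big)\qquad(j\le2d).\tag{4}$$
In particular, $N_d=O(d)$.

Now let $j>2d$. Consider a ray with primitive generator $v$ that contributes to $N_j$, and let $gv$ be its last point in $\pi(A)$. Then $g>2d$, and the ray contributes at most $g/j$. By Lemma 6 it contributes at least $\lfloor g/(2d)\rfloor\ge g/(4d)$ to $N_d$. Therefore
$$N_j\le\frac{4d}{j}N_d=O(d^2/j).$$
As $N_j$ is an integer, it vanishes beyond a constant multiple of $d^2$. So $\sum_{j>2d}N_j=O(d^2\log d)$.

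The errors in (4) sum to $O(d^{n-1}\log d)$. Extending the sum of the main terms to all $j$ costs $O(d^2)$. Finally, $\sum_j\mu(j)j^{1-n}=1/\zeta(n-1)$. ∎

**Upper bounds.** Since $2w/d\in\Delta-\Delta$, we have $\operatorname{vol}R\le\beta(\Delta)d^n$. For $n=3$, Theorem B and Lemma 8 give the upper bound. For general $n$ it is part of Theorem A.

**Lower bound.** Choose $w^*\ne0$ attaining $\beta(\Delta)$, and $z^*$ with $z^*\pm w^*\in\Delta$. Fix an interior point $o$ of $\Delta$. For a large constant $C$ put $\theta=C(\log d)/d$ and
$$z'=d\big((1-\theta)z^*+\theta o\big),\qquad w'=d(1-\theta)w^* .$$
The points $z'\pm w'$ lie in $d\Delta$ at distance at least $cC\log d$ from its boundary, where $c>0$ depends only on $\Delta$ and $o$.

Let $H=\lceil\log d\rceil$, and consider a cube of $H^n$ lattice points around $w'$. We claim that it contains a primitive vector for large $d$.

The primes $q\le H$ divide at most
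$$\sum_{q\le H}(H/q+1)^n\le\tfrac14H^n+O(H^{n-1})$$
of its points. A prime $q>H$ divides at most one point. Choose a coordinate in which $w^*$ is nonzero. On the cube this coordinate takes $H$ nonzero values of size $O(d)$, and a prime that divides a point divides one of these values. So only $O(H\log d)=O(H^2)$ primes $q>H$ matter. As $n\ge3$, the claim follows.

Let $w$ be such a primitive vector, and let $z$ be a lattice point nearest to $z'$. If $C$ is large enough, $Z=\{z-w,z,z+w\}$ lies in the interior of $d\Delta$.

The function $y\mapsto\operatorname{vol}(\Delta\setminus(\Delta+y))$ is Lipschitz, and $w=dw^*+O(\log d)$. Lemma 8 therefore gives
$$|V_Z|=\frac{\beta(\Delta)}{\zeta(n-1)}d^n+O(d^{n-1}\log d).$$

Take $u$ from Lemma 7. Its cell $P_Z$ is bounded, has dimension $n-1$, and has at least $|V_Z|$ facets. By part 4 of Theorem A, it contains at least $|V_Z|-2n+3$ singular points. This proves the lower bound. For $n=3$ it matches the upper bound, since $\zeta(2)=\pi^2/6$.

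**The simplex.** Let $\Delta$ be the standard simplex. Write $w$ in barycentric coordinates $(w_0,\dots,w_n)$ with sum zero, and put $s=\sum_i\max(w_i,0)$. Then $2w\in\Delta-\Delta$ exactly when $s\le\frac12$, and $\Delta\cap(\Delta+w)$ is a translate of $(1-s)\Delta$. Hence $\beta(\Delta)=(1-2^{-n})/n!$. For $n=3$ the leading coefficient is
$$\frac6{\pi^2}\cdot\frac7{48}=\frac7{8\pi^2}.\qquad∎$$

## References

Numbering in [MMS1] refers to the arXiv version.

- [DFS] A. Dickenstein, E. M. Feichtner, B. Sturmfels, *Tropical discriminants*, J. Amer. Math. Soc. 20 (2007), 1111–1133.
- [DT] A. Dickenstein, L. F. Tabera, *Singular tropical hypersurfaces*, Discrete Comput. Geom. 47 (2012); arXiv:1012.5812.
- [Es] A. Esterov, *Newton polyhedra of discriminants of projections*, Discrete Comput. Geom. 44 (2010), 96–148.
- [GKZ] I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.
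- [GW] E. González, C. Woodward, *Quantum cohomology and toric minimal model programs*, arXiv:1207.3253.
- [HK] R. P. Horja, L. Katzarkov, *Discriminants and toric K-theory*, arXiv:2205.00903.
- [HoK] H. Hong, H. Kim, *Morse superpotentials and blowups of surfaces*, arXiv:2309.08237.
- [JR] J. Judd, K. Rietsch, *The tropical critical point and mirror symmetry*, arXiv:1911.04463.
- [MMS1] H. Markwig, T. Markwig, E. Shustin, *Tropical surface singularities*, Discrete Comput. Geom. 48 (2012); arXiv:1106.2676.
- [MMS2] H. Markwig, T. Markwig, E. Shustin, *Enumeration of complex and real surfaces via tropical geometry*, Adv. Geom. 18 (2018), 69–100; arXiv:1503.08593.
- [MS] D. Maclagan, B. Sturmfels, *Introduction to Tropical Geometry*, Amer. Math. Soc., 2015.
- [Sc] H. E. Scarf, *Integral polyhedra in three space*, Math. Oper. Res. 10 (1985), 403–438.
- [Si] U. Sinichkin, *Enumeration of algebraic and tropical singular hypersurfaces*, arXiv:2011.02346.
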